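\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\bx}{\mathbf x}
\newcommand{\Eh}{\widehat{\mathbb E}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\aq}{\mathrm{aq}}
\newcommand{\qe}{\mathrm{qe}}
\newcommand{\GRG}{\mathrm{GRG}_n(\boldsymbol w)}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
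\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Large deviations for the averaged quenched Ising model\\ on inhomogeneous random graphs: spins and pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the large deviation rate function of the total spin of the averaged quenched Ising model on generalized random graphs, at every temperature and every external field. We also compute the growth rate of every real moment of the partition function, and the rate function of the quenched pressure. The answers are given by the solutions of a tilted cavity equation, as predicted by the large deviation cavity method. In zero field we find a closed formula and its exact range of validity, which reveals a transition of the rate function inside the high-temperature phase. The weights are only required to have a finite mean.
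\end{abstract}

\section{Introduction and main results}

An Ising model on a random graph can produce an atypical total spin in two ways. The spins can fluctuate on a typical graph, or the graph itself can be atypical. On a sparse graph both mechanisms have a cost that is exponential in the number of vertices, so they compete. The measure that describes this competition is the \emph{averaged quenched} measure, obtained by first sampling the graph and then sampling the spins.

The typical behavior of the model is well understood \cite{DM,DMS,DGH}, and so are its fluctuations in many regimes \cite{CKRZZ,GGHP15,GGHP16}. Large deviations were studied by Dommers, Giardin\`a, Giberti and van der Hofstad \cite{DGGH}. They solved the \emph{annealed} model on generalized random graphs, which reduces to a mean-field model. They left the averaged quenched model open, even at high temperature, and asked how its rate function is related to the random quenched one. The obstacle is that the partition function now appears in a denominator, inside the expectation over the graph.

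In this paper we solve this problem at all temperatures. We show that it amounts to computing a \emph{negative} moment of the Ising partition function on a graph with two communities, and we then compute all real moments. The result proves, for the Ising ferromagnet, the formula given by Rivoire's non-rigorous cavity method for large deviations \cite{Riv}. The rate functions need not be convex, and the proof uses neither convexity nor uniqueness of the solution of the cavity equation.

\subsection{The Ising model on generalized random graphs}

\subsubsection{Generalized random graph}
Let $\boldsymbol w=(w_i)_{i\in[n]}$ be non-negative weights with sum $\ell_n$. In the generalized random graph $\GRG$ of \cite{BDM}, the edges $ij$ are present independently, with probabilities $w_iw_j/(\ell_n+w_iw_j)$. Write $W_n$ for the weight of a uniform vertex. We assume the following throughout.

\begin{cond}[Weight regularity]\label{cond}
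$W_n$ converges in distribution to a random variable $W$, and $\E[W_n]\to\bar w:=\E[W]\in(0,\infty)$.
\end{cond}

We put $\nu=\E[W^2]/\bar w$, which may be infinite. Constant weights $w_i=c$ give the Erd\H os--R\'enyi graph with limiting mean degree $c$.

\subsubsection{Quenched and annealed measures}
Fix $\beta>0$ and $B\in\R$, and write $\theta=\tanh\beta$. For a graph $G=([n],E)$ and $\sigma\in\{-1,1\}^n$, let $S_n=\sum_i\sigma_i$ and
\[
\mu_G(\sigma)=\frac1{Z_G}\exp\Big\{\beta\sum_{ij\in E}\sigma_i\sigma_j+BS_n\Big\},\qquad \psi_n=\frac1n\log Z_G .
\]
Expectation under $\mu_G$ is denoted by $\langle\cdot\rangle_G$. For $G=\GRG$, the random measure $\mu_G$ is the \emph{random quenched} measure, and $\psi_n$ is its pressure. For $s\in\R$ define
\begin{equation}\label{eq-mus}
\mu_n^{(s)}(\sigma)=\frac{\E[Z_G^{s}\,\mu_G(\sigma)]}{\E[Z_G^s]} .
\end{equation}
Then $\mu_n^{(0)}=\E[\mu_G]$ is the averaged quenched measure, and $\mu_n^{(1)}$ is the annealed measure.

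\subsubsection{Previous results}
The pressure $\psi_n$ converges in probability to a constant $\psi^{\qe}(B)$ \cite{DM,DMS,DGH}. The quenched high-temperature regime is $\theta\nu\le1$. In this regime \cite{DGGH} proves a large deviation principle (LDP) for the random quenched total spin. For random \emph{regular} graphs, Gheissari, Perkins and Yap \cite{GPY} determined the random quenched rate function up to the reconstruction threshold.

To state the annealed result, call a measurable map $r\colon[0,\infty)\to[-1,1]$ a \emph{profile}. Put $\iota(t)=\frac{1+t}2\log(1+t)+\frac{1-t}2\log(1-t)$, and define the Curie--Weiss function
\begin{equation}\label{eq-CW}
C_b(m)=\min_{r\colon\E[r(W)]=m}\Big\{\E[\iota(r(W))]-\frac b{2\bar w}\,\E[Wr(W)]^2\Big\}.
\end{equation}
Assume in addition that $\E[W_n^2]\to\E[W^2]<\infty$. Then, by \cite{DGGH}, $S_n/n$ satisfies an LDP under $\mu_n^{(1)}$ with rate function $C_{\sinh\beta}(m)-Bm$, up to an additive constant. All LDPs in this paper have speed $n$.

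\subsubsection{The tilted cavity equation}\label{sec-cavity}
We encode a weight $w$ and a spin $\sigma$ by the \emph{type} $a=w\sigma\in\R$. A \emph{kernel} is a function
\[
\kappa(a,a')=c_0|aa'|+c_1aa',\qquad c_0>c_1\ge0 .
\]
A \emph{type law} is a probability measure $\lambda$ on $\R$ with $0<\int|a|\,\dd\lambda<\infty$. Convergence of type laws always refers to the Wasserstein distance $\mathcal W_1$. The main examples are
\[
\kappa_0(a,a')=\frac{|aa'|}{\bar w},\qquad
\kappa_\beta(a,a')=\frac{|aa'|\cosh\beta+aa'\sinh\beta}{\bar w},
\]
the law $\lambda_W$ of $W$, and the law $\lambda_r$ of $W\sigma$, where $\sigma=\pm1$ and $\E[\sigma\mid W]=r(W)$.

Let $B\ne0$. For $\bx=(x_1,\dots,x_d)\in[0,1]^d$, $d\ge0$, and $x,x'\in[0,1]$, set
\begin{gather*}
z(\bx)=\sum_{\tau=\pm1}\e^{|B|\tau}\prod_{i=1}^d(\cosh\beta+\tau x_i\sinh\beta),\qquad
\zeta(x,x')=\cosh\beta+xx'\sinh\beta,\\
f(\bx)=\tanh\Big(|B|+\sum_{i=1}^d\atanh(\theta x_i)\Big).
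\end{gather*}
Let $Q$ be a probability measure on $\R\times[0,1]$ with first marginal $\lambda$. For $a\in\R$, take a Poisson process with intensity $\kappa(a,a')Q(\dd a',\dd x')$, and let $\bx$ be the list of second coordinates of its points. Write $\E_a$ for its expectation, and define
\[
V(a)=\E_a[z(\bx)^s],\qquad \Eh_a[\,\cdot\,]=\E_a[\,\cdot\;z(\bx)^s]/V(a).
\]
Let $T_sQ$ be the law of $(a,f(\bx))$ when $a\sim\lambda$ and $\bx$ is drawn from $\Eh_a$. The \emph{tilted cavity equation} is $T_sQ=Q$, and $\Fix_s(\lambda,\kappa)$ denotes its set of solutions. For $s=0$ it is the usual distributional recursion of \cite{DM}. Finally, define
\begin{align*}
\cB_s(Q)&=\int\log V\,\dd\lambda-\frac12\iint\kappa\,(\zeta^s-1)\,\dd Q\,\dd Q,\\
Y_s(Q)&=\int\Eh_a[\log z(\bx)]\,\lambda(\dd a)-\frac12\iint\kappa\,\zeta^s\log\zeta\,\dd Q\,\dd Q,\\
K_s(Q)&=sY_s(Q)-\cB_s(Q),\qquad\qquad
\Phi_s(\lambda,\kappa)=\max_{Q\in\Fix_s(\lambda,\kappa)}\cB_s(Q).
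\end{align*}
Each solution $Q$ will describe a class of graphs with pressure $Y_s(Q)$ and exponential cost $K_s(Q)$. For $B=0$ we define $\Phi_s$ as its limit when $B\searrow0$. The existence of the maximum and of this limit is part of what we prove.

\subsection{Main results}
Our first result is the LDP for the total spin.

\begin{theorem}[Total spin LDP at all temperatures]\label{thm-spin}
Let $\beta>0$ and $B,s\in\R$. Under $\mu_n^{(s)}$, the variable $S_n/n$ satisfies an LDP on $[-1,1]$ with rate function
\begin{align*}
I^{(s)}(m)=\min_{r\colon\E[r(W)]=m}&\Big\{\E[\iota(r(W))]-\frac{\sinh\beta}{2\bar w}\E[Wr(W)]^2-\Phi_{s-1}(\lambda_r,\kappa_\beta)\Big\}\\
&-Bm-\log2-\frac{\bar w}2(\cosh\beta-1)+\Phi_s(\lambda_W,\kappa_0).
\end{align*}
In particular, the averaged quenched rate function is $I^{\aq}=I^{(0)}$.
\end{theorem}

Note that $\Phi_0=0$. Thus $s=1$ gives the annealed rate function of \cite{DGGH}, now without a second moment assumption. The next theorem explains the meaning of $\Phi_s$ and describes the large deviations of the pressure itself.

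\begin{theorem}[Real moments and LDP for the pressure]\label{thm-pressure}
Let $G=\GRG$ and $\beta>0$. For all $B,s\in\R$,
\[
\lim_{n\to\infty}\frac1n\log\E[Z_G^s]=\Phi_s(\lambda_W,\kappa_0).
\]
For $B\neq0$, the pressure $\psi_n$ satisfies an LDP with the good rate function
\[
J(y)=\lim_{\delta\searrow0}\ \inf\big\{K_s(Q)\colon s\in\R,\ Q\in\Fix_s(\lambda_W,\kappa_0),\ |Y_s(Q)-y|<\delta\big\}.
\]
\end{theorem}

In zero field these formulas can be evaluated in closed form, on a region that we determine exactly.

\begin{theorem}[Closed formulas in zero field and their thresholds]\label{thm-zero}
Let $B=0$.
\begin{enumerate}[(a)]
\item For $s\le1$, $s\ne0$, the identity $\Phi_s(\lambda_W,\kappa_0)=s\log2+\frac{\bar w}2(\cosh^s\beta-1)$ holds if and only if $\theta\nu\cosh^s\beta\le1$.
\item Let $\theta\nu\le1$. There is $m_c\in[0,1]$ such that
\[
I^{\aq}(m)=C_{\tanh\beta}(m)\quad\text{for }|m|\le m_c,\qquad
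I^{\aq}(m)>C_{\tanh\beta}(m)\quad\text{for }m_c<|m|\le1 .
\]
We have $m_c=1$ if and only if $\theta(1+\theta)\nu\le1$. Otherwise $m_c$ is the unique $m\in[0,1)$ with
\begin{equation}\label{eq-mc}
\theta^3\Big(\frac{\E[W^2r_m(W)]}{\bar w}\Big)^2=(1-\theta\nu)(1-\theta^2\nu),
\end{equation}
where $r_m$ is the unique minimizer in \eqref{eq-CW} for $b=\theta$.
\end{enumerate}
\end{theorem}

At high enough temperature, the averaged quenched rate function is therefore the annealed one with $\sinh\beta$ replaced by $\tanh\beta$. The threshold in (a) joins the quenched critical point ($s\to0$) to the annealed one ($s=1$).

\begin{remark}[The Erd\H os--R\'enyi graph]\rm
If $W=c$, the only profile is $r=m$, and $C_\theta(m)=\iota(m)-\theta cm^2/2$. For $1/(1+\theta)<\theta c<1$ we get
\[
m_c^2=\frac{(1-\theta c)(1-\theta^2c)}{\theta^3c^2}\in(0,1).
\]
Hence $I^{\aq}$ is not analytic at $\pm m_c$, although the model is at high temperature. The graphs that realize a magnetization beyond $m_c$ are themselves in their ordered phase. For $\theta c>1$, Lemma~\ref{lem-D} and \eqref{eq-aq0} below give $I^{\aq}(0)>0$. As $I^{\aq}$ is even and has minimum $0$, it is then not convex.
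\end{remark}

We finally compare the two quenched settings. For $h\ne0$ let $M(h)=(\psi^{\qe})'(h)$, and let $m^+=M(0+)$. By the G\"artner--Ellis theorem, the random quenched rate at a point $m$ with $m^+<|m|<1$ is
\[
I^{\qe}(m)=\sup_h\{m(h-B)-\psi^{\qe}(h)\}+\psi^{\qe}(B).
\]

\begin{theorem}[Averaged versus random quenched rate]\label{thm-compare}
Let $\beta>0$, $B\in\R$ and $m^+<|m|<1$. Then $I^{\aq}(m)\le I^{\qe}(m)$. Equality holds if and only if $B\ne0$ and $m=\pm M(B)$.
\end{theorem}

\subsection{Discussion}

\paragraph{Relation to LDPs for local structure.}
Bordenave and Caputo \cite{BC} proved an LDP for the empirical neighborhood distribution of sparse random graphs; see \cite{BOPR,RY} for marked versions. Together with the locality of the Ising pressure \cite{DMS}, such results lead to variational problems over laws of infinite rooted trees. Our theorems solve these problems, in that they reduce them to a one-step recursion for a single real field.

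\paragraph{Origin of the methods.}
The tilted cavity equation is the Ising case of the heuristic equations in \cite{Riv}. Fixing the spins before the graph is the planting idea, see \cite{ACO}. Our upper bound uses the Aizenman--Sims--Starr scheme \cite{ASS}, which is combined with distributional fixed points in \cite{CKPZ}. We run it under a nonlinear tilt of the graph law. Our lower bound counts graphs with labelled half-edges, as in \cite{BC}. The labels are rounded cavity fields, chosen so that the graph determines them.

\paragraph{What remains open.}
We do not determine the random quenched rate function on the coexistence interval $(-m^+,m^+)$. There Theorem~\ref{thm-spin} and Markov's inequality only give the lower bound $I^{\aq}$. We also do not decide for which $s$ the tilted cavity equation has a unique solution.

\paragraph{Organisation of this paper.}
Section~\ref{sec-prelim} reduces the problem to a single statement, Theorem~\ref{thm-core}. Section~\ref{sec-est} collects estimates. Sections~\ref{sec-upper} and~\ref{sec-lower} prove the two bounds in Theorem~\ref{thm-core}. The main results are deduced in Sections~\ref{sec-LDP}--\ref{sec-compare}.

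\subsection{Preliminaries: fixing the spins first}\label{sec-prelim}
Fix $\sigma$ and put $a_i=w_i\sigma_i$. Tilting the law of $\GRG$ by $\exp\{\beta\sum_{ij\in E}\sigma_i\sigma_j\}$ keeps the edges independent. It changes the odds of the edge $ij$ to
\[
\frac{w_iw_j\e^{\beta\sigma_i\sigma_j}}{\ell_n}=(1+o(1))\frac{\kappa_\beta(a_i,a_j)}n .
\]
Write $\E^\sigma$ for the tilted expectation. The numerator in \eqref{eq-mus} is then
\begin{equation}\label{eq-plant}
\E[Z_G^s\mu_G(\sigma)]=\e^{BS_n}\prod_{i<j}\frac{\ell_n+w_iw_j\e^{\beta\sigma_i\sigma_j}}{\ell_n+w_iw_j}\ \E^\sigma\big[Z_G^{s-1}\big].
\end{equation}
The last factor is trivial only in the annealed case. We compute it in general.

Given types $a_1,\dots,a_n$, the \emph{Poisson graph} is the multigraph whose edges are the points of a Poisson process on $[n]^2$ with intensity $\kappa(a_i,a_j)/(2n)$. Multiple edges and loops count in $Z_G$ in the obvious way.

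\begin{theorem}[Exponential functionals of the pressure]\label{thm-core}
Let $B\ne0$, let $\kappa$ be a kernel, and let the empirical law of $a_1,\dots,a_n$ converge to a type law $\lambda$. Let $G$ be the Poisson graph, or a simple graph with independent edges whose odds are $(1+o(1))\kappa(a_i,a_j)/n$ uniformly. If $g\in C^2(\R)$ has bounded first and second derivatives, then
\[
\lim_{n\to\infty}\frac1n\log\E\big[\e^{ng(\psi_n)}\big]=\max\big\{g(Y_s(Q))-K_s(Q)\colon s\in\R,\ Q\in\Fix_s(\lambda,\kappa)\big\}.
\]
The maximum is attained at a pair with $s=g'(Y_s(Q))$.
\end{theorem}

Taking $g(y)=sy$ gives
\begin{equation}\label{eq-moment}
\frac1n\log\E[Z_G^s]\longrightarrow\Phi_s(\lambda,\kappa).
\end{equation}
Since $\psi_n$ is $1$-Lipschitz in $B$, the limit defining $\Phi_s$ at $B=0$ exists, and \eqref{eq-moment} holds there too.

\section{Basic estimates}\label{sec-est}
As $Z_G$ is even in $B$, we take $B>0$ in Sections~\ref{sec-est}--\ref{sec-lower}. The letter $C$ denotes constants that do not depend on $n$.

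We use three classical inequalities for ferromagnets in non-negative fields \cite{FV,GHS}. Expectations of products of spins are non-negative and increase with the couplings and the fields (GKS). Increasing functions are positively correlated (FKG). The magnetization of a vertex is concave in $B\ge0$ (GHS). In particular, adding an edge multiplies $Z_G$ by a factor in $[1,\e^\beta]$.

\subsection{The Ising model on a fixed multigraph}
Let $\bx_{-i}$ be $\bx$ without its $i$th entry. The definitions give
\begin{equation}\label{eq-factor}
z(\bx)=z(\bx_{-i})\,\zeta(x_i,f(\bx_{-i})).
\end{equation}
On $\X=[\tanh B,1]$, put $\dist(x,x')=|\log\atanh(\theta x)-\log\atanh(\theta x')|$. This is a version of Thompson's metric \cite{Th}. It is bi-Lipschitz equivalent to the Euclidean metric.

\begin{lemma}[Contraction]\label{lem-contr}
There is $\gamma<1$ such that $\dist(f(\bx),f(\bx'))\le\gamma\max_i\dist(x_i,x_i')$ for all $d\ge1$ and $\bx,\bx'\in\X^d$. Both $\gamma$ and the bi-Lipschitz constants can be chosen uniformly over inverse temperatures in $(0,\beta]$.
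\end{lemma}

\begin{proof}
The function $u(h)=\theta^{-1}\atanh(\theta\tanh h)$ is increasing and strictly concave on $[0,\infty)$, with $u(0)=0$. This includes its limit $\tanh h$ at $\theta=0$. So $hu'(h)/u(h)<1$ for $h>0$. This ratio is jointly continuous, and it tends to $0$ as $h\to\infty$, uniformly for $\theta$ in compact subsets of $[0,1)$. Hence its supremum $\gamma$ over $h\ge B$ and the relevant $\theta$ is less than $1$.

If $\max_i\dist(x_i,x_i')=t$, the fields $B+\sum_i\atanh(\theta x_i)$ and $B+\sum_i\atanh(\theta x_i')$ are within a factor $\e^t$ of each other. Their images under $u$ are then within a factor $\e^{\gamma t}$. The claim on the bi-Lipschitz constants follows by differentiating $\log\atanh(\theta x)$.
\end{proof}

Define
\[
\varphi(\bx)=\log z(\bx)-\frac12\sum_{i=1}^d\log\zeta(x_i,f(\bx_{-i})).
\]
On $\X^d$, both $\varphi$ and $\log z$ are bounded in modulus by $C(1+d)$. By Lemma~\ref{lem-contr}, both are $Cd$-Lipschitz for the metric $\max_i\dist(x_i,x_i')$.

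On a multigraph $G$, attach an incoming \emph{message} $x_h\in\X$ to each half-edge $h$. If $h$ is at $v$ and $h'$ is the other half of its edge, require $x_{h'}$ to be $f$ of the messages at $v$ other than $x_h$. By Lemma~\ref{lem-contr}, this system has a unique solution. Let $\bx^v$ list the messages at $v$. Let $\tilde\bx^v$ list the numbers $\langle\sigma_u\rangle_{G-v}\in\X$ over the edges $uv$ with $u\neq v$. Put
\[
F(G)=\sum_v\varphi(\bx^v),\qquad\tilde F(G)=\sum_v\varphi(\tilde\bx^v).
\]
Call $v$ \emph{$R$-bad} if the ball of radius $R+1$ around $v$ induces a subgraph with a cycle, where loops and double edges count as cycles. Let $b_R(G)$ be the total degree of the $R$-bad vertices. The next lemma is a quantitative form of the argument of \cite{DM}.

\begin{lemma}[Bethe approximation]\label{lem-bethe}
For every multigraph $G$ and every $R\ge1$,
\[
|\log Z_G-F(G)|+|F(G)-\tilde F(G)|\le C\big(\gamma^R|E|+b_R(G)\big),\qquad C=C(\beta,B).
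\]
\end{lemma}

\begin{proof}
Suppose that $v$ is not $R$-bad and that $uv\in E$. By GKS, $\langle\sigma_u\rangle_{G-v}$ lies between its values for free and for plus boundary conditions on the ball. These two values, and also the message from $u$ to $v$, arise from $R$ iterations of $f$ on the same tree, started in $\X$. So they are within $C\gamma^R$ of each other. This bounds $|F-\tilde F|$. The same comparison gives
\begin{equation}\label{eq-edgecorr}
\Big|\langle\sigma_u\sigma_v\rangle_G-\frac{\theta+x_hx_{h'}}{1+\theta x_hx_{h'}}\Big|\le C\gamma^R,
\end{equation}
where $h,h'$ are the halves of $uv$. The bound is uniform over inverse temperatures in $(0,\beta]$.

Next, $F=\sum_v\log z(\bx^v)-\sum_{\{h,h'\}\in E}\log\zeta(x_h,x_{h'})$. By \eqref{eq-factor}, this expression is stationary in the messages at the solution. The solution is smooth in $\beta>0$, by Lemma~\ref{lem-contr} and the implicit function theorem. Therefore
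\[
\frac{\dd F}{\dd\beta}=\sum_{\{h,h'\}\in E}\frac{\theta+x_hx_{h'}}{1+\theta x_hx_{h'}},
\qquad\text{while}\qquad
\frac{\dd\log Z_G}{\dd\beta}=\sum_{uv\in E}\langle\sigma_u\sigma_v\rangle_G .
\]
Both $F$ and $\log Z_G$ tend to $n\log(2\cosh B)$ as $\beta\searrow0$. Now integrate. The estimate \eqref{eq-edgecorr} applies to all but at most $b_R(G)$ edges.
\end{proof}

\begin{lemma}[Decorrelation]\label{lem-decor}
Fix $d$. The following hold uniformly over multigraphs on $[n]$.
\begin{enumerate}[(a)]
\item If at most $d$ vertices and $d$ edges are added, the vector $(\langle\sigma_v\rangle)_{v\in[n]}$ changes by $O(1)$ in $\ell^1$.
\item Let $u_1,\dots,u_d$ be independent random vertices, each taking any value with probability $O(1/n)$. The expected total variation distance between the law of $(\sigma_{u_1},\dots,\sigma_{u_d})$ under $\mu_G$ and the product of its marginals is $O(1/n)$.
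\end{enumerate}
\end{lemma}

\begin{proof}
All spin covariances are non-negative, and GHS gives $\sum_v\Cov(\sigma_u,\sigma_v)=\partial_B\langle\sigma_u\rangle\le1/B$. If $H$ depends only on the spins in $U$, then both functions $\|H\|_\infty\sum_{u\in U}\sigma_u\pm H$ are increasing. As in \cite{New}, FKG yields
\[
|\Cov(H,\sigma_v)|\le\|H\|_\infty\sum_{u\in U}\Cov(\sigma_u,\sigma_v).
\]
In (a), summing over the new spins tilts $\mu_G$ by such a function $H$, bounded above and away from zero, with $|U|\le 2d$. The change of $\langle\sigma_v\rangle$ is $\Cov(H,\sigma_v)/\langle H\rangle$, and we sum over $v$.

For (b), induction shows that the expectation of any product of the $\sigma_{u_i}$ differs from the product of the expectations by at most $\sum_{i<j}\Cov(\sigma_{u_i},\sigma_{u_j})$. This sum has mean $O(1/n)$.
\end{proof}

\subsection{The random graph}
In this subsection the types are as in Theorem~\ref{thm-core}. In particular, their empirical laws are uniformly integrable, and $\max_i|a_i|=o(n)$.

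\begin{lemma}[Changing the edge law]\label{lem-comp}
Consider two random multigraphs on $[n]$ with independent edge multiplicities, each Bernoulli or Poisson, with means $p_e$ and $p_e'$. If $H$ changes by at most $A$ when an edge is added, then
\[
\big|\log\E[\e^H]-\log\E'[\e^H]\big|\le C_A\sum_e\big(|p_e-p_e'|+\min\{p_e,p_e^2\}\big).
\]
\end{lemma}

\begin{proof}
Change the law of one multiplicity at a time, and condition on the others. Let $H_j$ be the value of $H$ when this multiplicity equals $j$. If its mean is $p$, the conditional expectation of $\e^{H-H_0}$ lies in $[\e^{-Cp},\e^{Cp}]$. For $p\le2$ it equals $1+p(\e^{H_1-H_0}-1)+O(p^2)$. Use the expansion when $p_e\le1$ and $p_e'\le2$, and the crude bound otherwise.
\end{proof}

For the Poisson graph, uniform integrability gives $\sum_e\min\{p_e,p_e^2\}=o(n)$, and the mean number of loops is $o(n)$. This has two consequences.
\begin{enumerate}[(i)]
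\item It suffices to prove Theorem~\ref{thm-core} for the Poisson graph.
\item Replacing the types by others with limit law $\lambda'$ changes $\frac1n\log\E[\e^{ng(\psi_n)}]$ by at most $C\mathcal W_1(\lambda,\lambda')+o(1)$. Here $C$ is uniform over laws with bounded first absolute moments. To see this, sort both lists of types and use $|\kappa(a,b)-\kappa(a',b)|\le C|a-a'||b|$.
\end{enumerate}

Call non-negative random variables $X_n$ \emph{negligible} if $\frac1n\log\prob(X_n\ge\varepsilon n)\to-\infty$ for every $\varepsilon>0$. A random set is negligible if its size is.

\begin{lemma}[Small sets and short cycles]\label{lem-negl}
In the Poisson graph, let $U$ be a negligible set of vertices, which may depend on the graph. For fixed $R$, the $R$-neighborhood of $U$ and its total degree are negligible. Moreover, $b_R(G)$ is negligible.
\end{lemma}

\begin{proof}
The number of edges meeting a fixed set of at most $\delta n$ vertices is Poisson with mean at most $\eta(\delta)n$, where $\eta(\delta)\to0$ as $\delta\to0$. So the probability that some such set meets $\varepsilon n$ edges is at most $2^n(\e\eta(\delta)/\varepsilon)^{\varepsilon n}$ for small $\delta$. Hence the total degree of $U$ is negligible, and so is its $1$-neighborhood. Iterating gives the first claim.

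Only $o(n)$ vertices have $|a_i|>\log n$. Among the others, the expected number of cycles of length at most $2R+3$ is at most $(\log n)^C$. The probability of finding $k$ vertex-disjoint ones is at most $(\log n)^{Ck}/k!$. Thus a maximal disjoint family, together with the vertices with $|a_i|>\log n$, forms a negligible set that meets every such cycle. Every $R$-bad vertex is within distance $R+1$ of this set.
\end{proof}

\subsection{The cavity functionals}
Write $\bar\kappa(a)=\int\kappa(a,a')\lambda(\dd a')$ and $\bar\kappa=\int\bar\kappa(a)\lambda(\dd a)$. By \eqref{eq-factor} and the Mecke formula for Poisson processes, for bounded measurable $H$,
\[
\Eh_a\Big[\sum_iH(x_i,f(\bx_{-i}))\Big]=\int\kappa(a,a')\,\Eh_a\big[\zeta(x',f(\bx))^sH(x',f(\bx))\big]\,Q(\dd a',\dd x').
\]
In particular, if $d$ is the number of points, then
\begin{equation}\label{eq-growth}
\Eh_a[d]+|\log V(a)|\le C(1+|a|),
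\end{equation}
where the bound on $V$ uses $2\le z(\bx)\le2\e^{\beta d}\cosh B$. If $Q\in\Fix_s(\lambda,\kappa)$, then $Q$ is concentrated on $\R\times\X$, and integrating over $a$ gives
\begin{equation}\label{eq-mecke}
\int\Eh_a\Big[\sum_iH(x_i,f(\bx_{-i}))\Big]\lambda(\dd a)=\iint\kappa\,\zeta^sH\,\dd Q\,\dd Q .
\end{equation}
Taking $H=1$ and $H=\log\zeta$, we obtain for such $Q$ that
\begin{equation}\label{eq-dY}
\int\Eh_a[d]\,\lambda(\dd a)=\iint\kappa\,\zeta^s\,\dd Q\,\dd Q,\qquad
\int\Eh_a[\varphi(\bx)]\,\lambda(\dd a)=Y_s(Q).
\end{equation}

\begin{lemma}[Continuity]\label{lem-cont}
Suppose that $s_j\to s$, that $Q_j\to Q$ weakly, and that the first marginals converge in $\mathcal W_1$. Then $T_{s_j}Q_j\to T_sQ$ weakly, $\cB_{s_j}(Q_j)\to\cB_s(Q)$ and $Y_{s_j}(Q_j)\to Y_s(Q)$.
\end{lemma}

\begin{proof}
If $a_j\to a$, the finite measures $\kappa(a_j,\cdot)Q_j$ converge weakly to $\kappa(a,\cdot)Q$. Expand the Poisson expectations according to the number $d$ of points. It follows that the expectation of every continuous function bounded by $\e^{C(1+d)}$ converges, locally uniformly in $a$. By \eqref{eq-growth} and uniform integrability, we may integrate over $a$. The double integrals converge for the same reason.
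\end{proof}

\section{Adding vertices: the upper bound in Theorem~\ref{thm-core}}\label{sec-upper}

\subsection{Strategy of the proof}
Call $(s,Q)$ \emph{consistent} if $Q\in\Fix_s(\lambda,\kappa)$ and $s=g'(Y_s(Q))$. By Lemma~\ref{lem-cont}, the consistent pairs form a compact set. Put $\mathcal Z_n=\E[\e^{ng(\psi_n)}]$ for the Poisson graph.

\begin{proposition}[Upper bound]\label{prop-upper}
There is a consistent pair with $\limsup_n\frac1n\log\mathcal Z_n\le g(Y_s(Q))-K_s(Q)$.
\end{proposition}

We tilt the graph law by $\e^{ng(\psi_n)}$ and show that the empirical law of the local magnetizations then solves the cavity equation. Next we compute the change of $\log\mathcal Z_n$ when vertices are added.

Until the last step, the types are \emph{periodic}. This means that $a_1,\dots,a_L$ are fixed non-zero numbers, $a_{i+L}=a_i$, the law $\lambda$ is uniform on this list, and $L$ divides $n$.

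\subsection{The tilted graph solves the cavity equation}
Let $\prob_n^*$ have density $\e^{ng(\psi_n)}/\mathcal Z_n$ with respect to the law of the Poisson graph. Adding an edge changes $ng(\psi_n)$ by at most $A=\beta\|g'\|_\infty$. Given all other multiplicities, each multiplicity is therefore dominated, in likelihood ratio, by a Poisson variable with $\e^A$ times its original mean. So $\prob_n^*$ is stochastically dominated by the Poisson graph with kernel $\e^A\kappa$.

It follows that, under $\prob_n^*$, each exponential moment of the degrees, of $|E|/n$ and of $\psi_n$ is bounded in $n$. Also $b_R$ is increasing in the graph, so Lemmas~\ref{lem-bethe} and~\ref{lem-negl} give
\begin{equation}\label{eq-Ftilde}
\E_n^*\big|\psi_n-\tilde F(G)/n\big|\to0 .
\end{equation}
Let $Q_n=\frac1n\sum_v\delta_{(a_v,\langle\sigma_v\rangle_G)}$ and $\Xi_n=(Q_n,\psi_n,|E|/n)$. The laws of $\Xi_n$ under $\prob^*_n$ are tight.

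\begin{lemma}[Limit points]\label{lem-limit}
Let $\Xi=(Q,y,\epsilon)$ be a subsequential limit in law of $\Xi_n$, and put $s=g'(y)$. Almost surely,
\[
Q\in\Fix_s(\lambda,\kappa),\qquad y=Y_s(Q),\qquad\epsilon=\frac12\iint\kappa\,\zeta^s\,\dd Q\,\dd Q .
\]
\end{lemma}

\begin{proof}
Fix $v$ and condition on $G-v$. A loop at $v$ has probability $O(1/n)$ and may be ignored. Before tilting, the pairs $(a_u,\langle\sigma_u\rangle_{G-v})$, listed over the edges $uv$, form a Poisson process with intensity $\kappa(a_v,\cdot)Q_n^v$, where
\[
Q_n^v=\frac1n\sum_{u\ne v}\delta_{(a_u,\langle\sigma_u\rangle_{G-v})}.
\]
Put $\psi_n^v=\frac1n\log Z_{G-v}$ and $\Delta=\log(Z_G/Z_{G-v})$. The tilt multiplies the law of these edges by a density proportional to
\[
\exp\{ng(\psi_n^v+\Delta/n)-ng(\psi_n^v)\}=\exp\{g'(\psi_n^v)\Delta+O(\Delta^2/n)\}.
\]
The left side lies between $\e^{-C(1+d_v)}$ and $\e^{C(1+d_v)}$, where $d_v$ is the degree of $v$. So we may work with bounded $d_v$ and remove the bound afterwards.

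We have
\[
\e^\Delta=\Big\langle\sum_{\tau=\pm1}\e^{B\tau}\prod_{uv\in E}(\cosh\beta+\tau\sigma_u\sinh\beta)\Big\rangle_{G-v},
\]
and $\e^\Delta\langle\sigma_v\rangle_G$ is the same expression with an extra factor $\tau$. By Lemma~\ref{lem-decor}(b),
\begin{equation}\label{eq-star}
\e^\Delta=z(\tilde\bx^v)+o(1),\qquad\langle\sigma_v\rangle_G=f(\tilde\bx^v)+o(1)
\end{equation}
in probability, uniformly in $G-v$. By Lemma~\ref{lem-decor}(a), $\Xi_n$ is within $o(1)$ in probability of $(Q_n^v,\psi_n^v,|E(G-v)|/n)$, which is a function of $G-v$.

Let $\chi$ be bounded and uniformly continuous. Let $\Theta(a,\bx)$ be continuous and symmetric in the entries of $\bx$, with $|\Theta|\le C(1+d)$. The preceding observations give, uniformly in $v$,
\[
\E_n^*\big[\chi(\Xi_n)\,\Theta(a_v,\tilde\bx^v)\big]=\E_n^*\big[\chi(\Xi_n)\,\Eh_{a_v}[\Theta(a_v,\bx)]\big]+o(1),
\]
where $\Eh$ is formed from $Q_n$ and the exponent $g'(\psi_n)$. Average this over $v$ and pass to the limit.

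First take $\Theta=H(a,f(\bx))$ with $H$ continuous. By \eqref{eq-star},
\[
\E\Big[\chi(\Xi)\Big(\int H\,\dd Q-\int H\,\dd T_sQ\Big)\Big]=0 .
\]
As $\chi$ and $H$ are arbitrary, $Q=T_sQ$ almost surely. The other two claims follow in the same way from $\Theta=\varphi$ and $\Theta=d/2$, using \eqref{eq-Ftilde} and \eqref{eq-dY}.
\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{prop-upper}}
Restrict the Poisson graph on $n+L$ vertices to $[n]$. Its density with respect to the Poisson graph on $n$ vertices is
\[
\Big(\frac n{n+L}\Big)^{|E|}\exp\Big\{\frac{n\bar\kappa}2\cdot\frac L{n+L}\Big\}=\exp\Big\{L\Big(\frac{\bar\kappa}2-\frac{|E|}n\Big)+o(1)\Big\}
\]
when $|E|/n$ is bounded. With probability $1-O(1/n)$ there are no edges within the $L$ new vertices. These vertices attach to $[n]$ through independent Poisson processes. Let $\bx^1,\dots,\bx^L$ list the magnetizations of their neighbors in the restricted graph. By Lemma~\ref{lem-decor}(b), they increase the logarithm of the partition function by $\Delta=\sum_j\log z(\bx^j)+o(1)$, in probability. With $s_n=g'(\psi_n)$,
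\[
(n+L)\,g\Big(\frac{n\psi_n+\Delta}{n+L}\Big)-ng(\psi_n)=L\big(g(\psi_n)-s_n\psi_n\big)+s_n\Delta+o(1).
\]
All the factors involved are bounded by $\exp\{C(1+|E|/n+d)\}$, where $d$ is the number of new edges. They are therefore uniformly integrable, and
\[
\frac{\mathcal Z_{n+L}}{\mathcal Z_n}=\E_n^*\exp\Big\{L\Big(g(\psi_n)-s_n\psi_n+\int\log V\,\dd\lambda+\frac{\bar\kappa}2-\frac{|E|}n\Big)\Big\}+o(1).
\]
Here $V$ is formed from $(s_n,Q_n)$. By Lemma~\ref{lem-limit}, in any subsequential limit the inner bracket equals $g(Y_s(Q))-K_s(Q)$ for a consistent pair. In particular, consistent pairs exist. Telescoping proves the proposition for periodic types along multiples of $L$. The same domination shows that $\mathcal Z_{n+j}\le C\mathcal Z_n$ for $0\le j<L$, which covers all $n$.

For general types, choose laws $\lambda^L\to\lambda$ that are uniform on lists of $L$ non-zero numbers. By consequence (ii) of Lemma~\ref{lem-comp}, there are pairs $(s_L,Q_L)$, consistent for $\lambda^L$, with
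\[
\limsup_{n\to\infty}\frac1n\log\mathcal Z_n\le g(Y_{s_L}(Q_L))-K_{s_L}(Q_L)+C\mathcal W_1(\lambda^L,\lambda).
\]
The $s_L$ are bounded and the $Q_L$ are tight. By Lemma~\ref{lem-cont}, a limit point is consistent for $\lambda$ and gives the required bound.\qed

\section{Counting graphs: the lower bound in Theorem~\ref{thm-core}}\label{sec-lower}

\subsection{Strategy of the proof}
We show that \emph{every} solution of the cavity equation, stable or not, is realized by sufficiently many graphs.

\begin{proposition}[Lower bound]\label{prop-lower}
Let $s\in\R$ and $Q\in\Fix_s(\lambda,\kappa)$. For the Poisson graph and every $\delta>0$,
\[
\liminf_{n\to\infty}\frac1n\log\prob\big(|\psi_n-Y_s(Q)|<\delta\big)\ge-K_s(Q).
\]
In particular $K_s(Q)\ge0$.
\end{proposition}

Propositions~\ref{prop-upper} and~\ref{prop-lower} together prove Theorem~\ref{thm-core}. To prove the second one, we compute the expected number of certain labellings of the half-edges. The labelling rule is recursive, so the graph determines the labelling, up to a subexponential correction. The first moment therefore bounds a probability from \emph{below}.

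Fix $\varepsilon>0$. The constants in $O(\varepsilon)$ below do not depend on $\varepsilon$.

\subsection{Labels}
Choose $R$ with $\gamma^R(1+\operatorname{diam}\X)\le\varepsilon/2$, the diameter being taken for $\dist$. Choose a finite grid in $\X$ containing $1$, and a rounding map $x\mapsto[x]$ to this grid with $\dist(x,[x])\le(1-\gamma)\varepsilon/2$. A \emph{label} is a vector $\alpha=(\tau,\xi^0,\dots,\xi^R)$, where $\tau=\pm1$, $\xi^0=1$ and all $\xi^t$ lie in the grid. For a type $a$ and labels $\alpha_1,\dots,\alpha_d$, put
\[
\out(a;\alpha_1,\dots,\alpha_d)=\big(\sgn a,\,1,\,[f(\xi^0_1,\dots,\xi^0_d)],\dots,[f(\xi^{R-1}_1,\dots,\xi^{R-1}_d)]\big),
\]
with $\sgn0=1$.

Extend $T_s$ to laws of triples $(a,x,\alpha)$. The points of the Poisson process now carry labels, the tilt is still $z(\bx)^s$, and the new label is given by $\out$. Start from $Q$ with the label $(\sgn a,1,\dots,1)$, and iterate. The output marginal up to the coordinate $\xi^{t+1}$ depends only on the input marginal up to $\xi^t$. So after $R$ steps we reach a fixed point $\bar Q$ whose $(a,x)$-marginal is $Q$. By Lemma~\ref{lem-contr} and induction on $t$,
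\begin{equation}\label{eq-close}
\dist(x,\xi^R)\le\varepsilon\qquad\bar Q\text{-almost surely}.
\end{equation}

Let $q(\alpha)$ be the $\bar Q$-integral of $|a|$ over the triples with label $\alpha$. For a pair of labels $\omega=(\alpha,\alpha')$, write $\omega^{\mathsf T}=(\alpha',\alpha)$ and $k_\omega=c_0+c_1\tau\tau'$. Let $\pi_\omega$ be the integral of $\kappa\zeta^s$ with respect to $\bar Q\otimes\bar Q$ over the pairs of triples with labels $\alpha$ and $\alpha'$. Then $\pi_\omega=\pi_{\omega^{\mathsf T}}$, and \eqref{eq-close} gives
\begin{equation}\label{eq-pi}
\pi_\omega=k_\omega\,q(\alpha)q(\alpha')\,\zeta(\xi^R,\xi'^R)^s\,\e^{O(\varepsilon)} .
\end{equation}

\subsection{Typical arrays}
Independently for each $i\in[n]$, draw a labelled point process from the law $\Eh_{a_i}$ formed from $\bar Q$. To a point with label $\alpha$, attach the pair $(\alpha,\alpha')$, where $\alpha'$ is $\out$ of $a_i$ and the labels of the other points. Let $N_{i\omega}$ be the number of points at $i$ with pair $\omega$. Put $N_\omega=\sum_iN_{i\omega}$, and let $\boldsymbol\xi_i$ list the coordinates $\xi^R$ of the labels of the points at $i$.

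For any array $N$ of non-negative integers, define $\wt(N)=\prod_{i,\omega}|a_i|^{N_{i\omega}}/N_{i\omega}!$. Points at $i$ with the same $\alpha$ have the same $\alpha'$. By \eqref{eq-close}, each possible array $N$ therefore has probability
\begin{equation}\label{eq-pN}
p(N)=\wt(N)\prod_\omega\big(k_\omega q(\alpha)\,\e^{O(\varepsilon)}\big)^{N_\omega}\prod_i\frac{\e^{-\bar\kappa(a_i)}z(\boldsymbol\xi_i)^s}{V(a_i)} .
\end{equation}

The means of $N_{i\omega}$, $\log z(\boldsymbol\xi_i)$ and $\varphi(\boldsymbol\xi_i)$ are continuous functions of $a_i$ with linear growth. Their variances are at most $C(1+a_i^2)$, and $\sum_ia_i^2=o(n^2)$. We apply Chebyshev's inequality, the identity \eqref{eq-mecke} for $\bar Q$ (which has the same proof), \eqref{eq-dY} and \eqref{eq-close}. They give a set $\cN$ of possible arrays with $p(\cN)\to1$ on which, uniformly,
\begin{equation}\label{eq-typ}
\begin{gathered}
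\frac{N_\omega}n=\pi_\omega+o(1),\qquad
\frac1n\sum_i\varphi(\boldsymbol\xi_i)=Y_s(Q)+O(\varepsilon),\\
\frac1n\sum_i\log z(\boldsymbol\xi_i)=\int\Eh_a[\log z]\,\lambda(\dd a)+O(\varepsilon).
\end{gathered}
\end{equation}
Summing \eqref{eq-pN} over $\cN$, we get for large $n$
\begin{equation}\label{eq-sumwt}
\frac1n\log\sum_{N\in\cN}\wt(N)=\bar\kappa+\int\big(\log V(a)-s\,\Eh_a[\log z]\big)\lambda(\dd a)-\sum_\omega\pi_\omega\log(k_\omega q(\alpha))+O(\varepsilon).
\end{equation}
Here and below, terms with $\pi_\omega=0$ are omitted.

To pair the points into edges, we must discard a few of them. Fix even integers $M_\omega=M_{\omega^{\mathsf T}}=n\pi_\omega+o(n)$ with $0\le M_\omega\le N_\omega$ for all $N\in\cN$. For each $N\in\cN$, fix a decomposition $N=N'+D$ into non-negative arrays with $\sum_iN'_{i\omega}=M_\omega$. Then $\wt(N)\le\wt(N')\wt(D)$. The entries of $D$ sum to at most $\eta_nn$, for some $\eta_n\to0$. Summing over all arrays $D$ with this property gives
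\begin{equation}\label{eq-D}
\sum_D\wt(D)\le\sum_{j\le\eta_nn}\frac{(C_\varepsilon n)^j}{j!}=\e^{o(n)} .
\end{equation}

\subsection{Conclusion of the proof of Proposition~\ref{prop-lower}}
A \emph{labelling} of $G$ assigns a pair $\omega$ to each half-edge, so that the two halves of each edge receive transposed pairs. View the Poisson graph as a list of a Poisson number of independent ordered pairs of vertices, and count labelled lists. The expected number of labellings with $N'_{i\omega}$ half-edges of pair $\omega$ at $i$, for all $i$ and $\omega$, is
\[
\e^{-\sum_{i,j}\kappa(a_i,a_j)/(2n)}\,\wt(N')\prod_\omega\Big(\frac{k_\omega}n\Big)^{M_\omega/2}\prod_{\omega\ne\omega^{\mathsf T}}\sqrt{M_\omega!}\prod_{\omega=\omega^{\mathsf T}}(M_\omega-1)!!\,.
\]
The last two products count the ways of matching the half-edges. By Stirling's formula, this equals $\wt(N')\e^{n\Gamma+o(n)}$, where
\[
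\Gamma=-\frac{\bar\kappa}2+\frac12\sum_\omega\pi_\omega\big(\log(k_\omega\pi_\omega)-1\big).
\]

Call a labelling \emph{$D$-valid} if its array $N'$ satisfies $N'+D\in\cN$. For given $G$ and $D$, there is at most one such labelling. Indeed, the second label of a half-edge at $i$ is $\out$ of $a_i$ and the first labels of the other half-edges at $i$, together with those recorded by $D$ at $i$. It is also the first label of the opposite half-edge. So the signs are determined by the types, and the coordinates $\xi^t$ are determined by induction on $t$.

Let $\mathcal G$ be the event that a $D$-valid labelling exists for some $D$ as in \eqref{eq-D}. By uniqueness,
\[
\prob(\mathcal G)\sum_D\wt(D)\ \ge\ \sum_{N\in\cN}\wt(D)\wt(N')\,\e^{n\Gamma+o(n)}\ \ge\ \e^{n\Gamma+o(n)}\sum_{N\in\cN}\wt(N).
\]
Insert \eqref{eq-sumwt} and \eqref{eq-D}, and use the symmetry of $\pi$. For large $n$,
\[
\frac1n\log\prob(\mathcal G)\ge\frac{\bar\kappa}2+\int\big(\log V(a)-s\,\Eh_a[\log z]\big)\lambda(\dd a)+\frac12\sum_\omega\pi_\omega\Big(\log\frac{\pi_\omega}{k_\omega q(\alpha)q(\alpha')}-1\Big)-O(\varepsilon).
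\]
By \eqref{eq-pi}, the last sum is $\iint\kappa\zeta^s(s\log\zeta-1)\,\dd Q\,\dd Q+O(\varepsilon)$. Hence
\begin{equation}\label{eq-PG}
\frac1n\log\prob(\mathcal G)\ge-K_s(Q)-O(\varepsilon).
\end{equation}

It remains to compute the pressure on $\mathcal G$. There $|E|\le Cn$, with $C$ independent of $\varepsilon$. Choose an array $D$ with a valid labelling, and let $U$ be the set of vertices at which $D$ is non-zero. Outside $\mathcal G$, let $U$ be empty. Then $|U|\le\eta_nn$.

If $i$ is at distance more than $R$ from $U$, the entries of $\boldsymbol\xi_i$ come from $R$ rounded iterations of the message equations of $G$. By Lemma~\ref{lem-contr}, they are within $\varepsilon$ of the messages $\bx^i$. The other vertices have negligible number and total degree, by Lemma~\ref{lem-negl}. So \eqref{eq-typ} gives $F(G)/n=Y_s(Q)+O(\varepsilon)$ on $\mathcal G$, outside an event of superexponentially small probability. By Lemmas~\ref{lem-bethe} and~\ref{lem-negl}, and since $\gamma^R\le\varepsilon$, the same holds for $\psi_n$. Combine this with \eqref{eq-PG} and let $\varepsilon\to0$.\qed

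\section{LDPs for pressure and spin: proofs of Theorems~\ref{thm-spin} and~\ref{thm-pressure}}\label{sec-LDP}

\begin{proof}[Proof of Theorem~\ref{thm-pressure}]
The edge odds of $\GRG$ are $(1+o(1))\kappa_0(w_i,w_j)/n$. So the first claim is \eqref{eq-moment}.

For the LDP, fix $y$ and let $g_A(t)=-A(\sqrt{1+(t-y)^2}-1)$. Let $\mathcal L_A$ be the limit in Theorem~\ref{thm-core} for $g_A$. Since $K_s(Q)\ge0$, we have $\mathcal L_A\searrow-J(y)$ as $A\to\infty$. Moreover,
\[
\e^{ng_A(y+\delta)}\,\prob(|\psi_n-y|<\delta)\le\E\big[\e^{ng_A(\psi_n)}\big]\le\prob(|\psi_n-y|<\delta)+\e^{ng_A(y+\delta)} .
\]
In the first inequality, let $n\to\infty$, then $\delta\to0$, then $A\to\infty$. In the second, let $n\to\infty$ and then $A\to\infty$. We find that the upper and lower exponential rates of $\prob(|\psi_n-y|<\delta)$ both tend to $-J(y)$ as $\delta\to0$. This gives the weak LDP \cite[Thm.~4.1.11]{DZ}. Exponential tightness follows from $\psi_n\ge0$ and $\E[Z_G]\le\e^{Cn}$.
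\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-spin}]
Let $\mathsf L_n^\sigma$ be the empirical law of the pairs $(w_i,\sigma_i)$, and let $\lambda_n^\sigma$ be that of the products $w_i\sigma_i$. By Condition~\ref{cond}, the measures $\mathsf L_n^\sigma$ with $n$ large lie in a weakly compact set on which the weight is uniformly integrable and has positive mean. On this set, the mean spin and the type law are continuous functions.

By consequence (ii) of Lemma~\ref{lem-comp}, $\Phi_{s-1}(\cdot,\kappa_\beta)$ is continuous. Applying \eqref{eq-moment} along convergent subsequences gives
\[
\max_\sigma\Big|\frac1n\log\E^\sigma[Z_G^{s-1}]-\Phi_{s-1}(\lambda_n^\sigma,\kappa_\beta)\Big|\to0 .
\]
The logarithm of the product in \eqref{eq-plant} is $\frac1{2\ell_n}\sum_{i,j}w_iw_j(\e^{\beta\sigma_i\sigma_j}-1)+o(n)$, again by uniform integrability. Therefore, uniformly in $\sigma$,
\begin{equation}\label{eq-weight}
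\frac1n\log\E[Z_G^s\mu_G(\sigma)]=B\frac{S_n}n+\frac{\bar w}2(\cosh\beta-1)+\frac{\sinh\beta}{2\bar w}\Big(\int a\,\dd\lambda_n^\sigma\Big)^2+\Phi_{s-1}(\lambda_n^\sigma,\kappa_\beta)+o(1).
\end{equation}

Now let the spins be independent and uniform. For bounded continuous $H$, the normalized cumulant generating function of $n\int H\,\dd\mathsf L_n^\sigma$ converges to $\E\log\frac12(\e^{H(W,1)}+\e^{H(W,-1)})$. This limit is Gateaux differentiable in $H$. By the abstract G\"artner--Ellis theorem \cite[Cor.~4.6.14]{DZ}, $\mathsf L_n^\sigma$ satisfies an LDP whose rate is the Legendre transform. This rate equals $\E[\iota(r(W))]$ at the law of $(W,\sigma)$ with profile $r$, and it is infinite at laws with any other first marginal.

The right side of \eqref{eq-weight} is a bounded continuous function of $\mathsf L_n^\sigma$, up to $o(1)$. The normalization in \eqref{eq-mus} is given by Theorem~\ref{thm-pressure}. Varadhan's lemma and the contraction principle now give the LDP with rate $I^{(s)}$. The minimum is attained by compactness.
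\end{proof}

\section{Zero field: proof of Theorem~\ref{thm-zero}}\label{sec-zero}

\subsection{The normalized partition function}
Let $B=0$ and define
\[
\hat Z_G=\frac{Z_G}{2^n\cosh^{|E|}\beta}=2^{-n}\sum_{\tau\in\{\pm1\}^n}\prod_{ij\in E}(1+\theta\tau_i\tau_j)=\sum_{E'\subseteq E\text{ even}}\theta^{|E'|}\ \ge1 .
\]
Here an edge set is even if all its degrees are even. Tilting a Poisson graph by $t^{|E|}$ multiplies its kernel by $t$. So, by \eqref{eq-moment}, the limit $D_s(\lambda,\kappa)=\lim_n\frac1n\log\E[\hat Z_G^s]$ exists, does not depend on the choice of types converging to $\lambda$, and satisfies
\begin{equation}\label{eq-PhiD}
\Phi_s(\lambda,\kappa)=s\log2+\frac{\bar\kappa}2(\cosh^s\beta-1)+D_s(\lambda,\kappa\cosh^s\beta).
\end{equation}
Clearly $sD_s\ge0$. Let $\|\kappa\|\in(0,\infty]$ be the norm of the integral operator with kernel $\kappa$ on $L^2(\lambda)$.

\begin{lemma}[Vanishing of $D_s$]\label{lem-D}
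For $s\le1$, $s\ne0$, we have $D_s(\lambda,\kappa)=0$ if and only if $\theta\|\kappa\|\le1$.
\end{lemma}

\begin{proof}
Suppose that $\theta\|\kappa\|\le1$. Then $\lambda$ has a finite second moment, and we may choose types whose second moments converge. The matrix $\mathsf K=(\kappa(a_i,a_j)/n)_{i,j}$ is positive semidefinite of rank at most two, and its norm tends to $\|\kappa\|$. For uniform $\tau$ we have $\E[\hat Z_G]=\E_\tau[\e^{\theta\,\tau\cdot\mathsf K\tau/2}]$. Let $0<\theta'<\theta$, and let $X$ be a centered Gaussian vector with covariance $\theta'\mathsf K$. For large $n$,
\[
\E_\tau\big[\e^{\theta'\tau\cdot\mathsf K\tau/2}\big]=\E\prod_i\cosh X_i\le\E\big[\e^{|X|^2/2}\big]=\det(1-\theta'\mathsf K)^{-1/2}=O(1).
\]
As $\tau\cdot\mathsf K\tau\le Cn$, letting $\theta'\nearrow\theta$ gives $\E[\hat Z_G]=\e^{o(n)}$. By Jensen's inequality, $\E[\hat Z_G^s]$ lies between $1$ and $\E[\hat Z_G]^s$ for every $s\le1$. So $D_s=0$.

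Suppose that $\theta\|\kappa\|>1$. Round the types towards zero to finitely many values, finely enough to keep this inequality. The rounded Poisson graph can be coupled as a subgraph $G'$ of $G$, and $\hat Z_G\ge\hat Z_{G'}$. Keep each edge of $G'$ independently with probability $\theta$. Let $\mathsf c$ be the dimension of the cycle space of the retained graph, which has $2^{\mathsf c}$ even subsets. Then
\[
\hat Z_{G'}=\E[2^{\mathsf c}\mid G']\ge2^{\E[\mathsf c\mid G']} .
\]
The retained graph is a supercritical finite-type random graph. Its giant component has $\rho n+o(n)$ vertices and at least $\rho'n+o(n)$ edges in probability, where $\rho'>\rho>0$ \cite[Thms.~3.1 and~3.5, Prop.~10.1]{BJR}. So $\E[\mathsf c]\ge2\delta n$ for some $\delta>0$ and large $n$.

One edge changes $\E[\mathsf c\mid G']$ by at most $1$. Concentration of the Poisson number of edges and the bounded differences inequality therefore give $\hat Z_G\ge2^{\delta n}$, outside an event of exponentially small probability. Since $\hat Z_G\ge1$ always, $D_s\ne0$ for every $s\neq0$.
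\end{proof}

\subsection{Conclusion of the proof}
For $(\lambda_W,\kappa_0)$ we have $\bar\kappa=\bar w$ and $\|\kappa_0\|=\nu$. Part (a) follows from \eqref{eq-PhiD} and Lemma~\ref{lem-D}.

For part (b), let $\hat\kappa=\kappa_\beta/\cosh\beta$, so that $\hat\kappa(a,a')=(|aa'|+\theta aa')/\bar w$. Inserting \eqref{eq-PhiD} into Theorem~\ref{thm-spin} gives, at every temperature,
\begin{equation}\label{eq-aq0}
I^{\aq}(m)=\min_{r\colon\E[r(W)]=m}\Big\{\E[\iota(r(W))]-\frac\theta{2\bar w}\E[Wr(W)]^2+|D_{-1}(\lambda_r,\hat\kappa)|\Big\}.
\end{equation}
Let $\theta\nu\le1$. The function $\iota(t)-t^2/2$ is strictly convex. The quadratic form $\E[r(W)^2]-\theta\,\E[Wr(W)]^2/\bar w$ is non-negative, by Cauchy--Schwarz. Hence the functional in \eqref{eq-CW} with $b=\theta$ is strictly convex, and its minimizer $r_m$ is unique. By \eqref{eq-aq0} and Lemma~\ref{lem-D}, $I^{\aq}(m)\ge C_\theta(m)$, with equality exactly when $\theta\|\hat\kappa\|\le1$ on $L^2(\lambda_{r_m})$.

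Put $\varrho=\E[W^2r_m(W)]/\E[W^2]$. The range of the operator $\hat\kappa$ is spanned by $|a|$ and $a$. Its norm is the largest eigenvalue of
\[
\nu\begin{pmatrix}1&\varrho\\ \theta\varrho&\theta\end{pmatrix}.
\]
Since $\theta\nu\le1$, the condition $\theta\|\hat\kappa\|\le1$ is equivalent to
\begin{equation}\label{eq-crit}
\theta^3\nu^2\varrho^2\le(1-\theta\nu)(1-\theta^2\nu).
\end{equation}

For $t>0$, let $u_t$ be the unique positive solution of $u=\E[W\tanh(t+\theta Wu)]/\bar w$. The profile $r(w)=\tanh(t+\theta wu_t)$ satisfies the Lagrange condition for \eqref{eq-CW}. By convexity, it equals $r_m$ for $m=\E[r(W)]$. The map $t\mapsto u_t$ is continuous and increasing, and $u_{0+}=0$ because $\theta\nu\le1$. So, as $t$ runs over $(0,\infty)$, both $m$ and $\varrho$ increase continuously and strictly from $0$ to $1$.

Also $r_{-m}=-r_m$. Hence \eqref{eq-crit} holds exactly on an interval $[-m_c,m_c]$. At $\varrho=1$ it reads $\theta(1+\theta)\nu\le1$. If this fails, then $m_c$ is given by equality in \eqref{eq-crit}, which is \eqref{eq-mc}.\qed

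\section{Comparison of the quenched rates: proof of Theorem~\ref{thm-compare}}\label{sec-compare}
Both rates satisfy $I(-m)=I(m)+2Bm$, so we take $m\in(m^+,1)$. We change the edge density slightly. This has a quadratic cost and yields a linear gain.

Let $\psi_t(h)$ be the limiting pressure in field $h$ of the Poisson graph with types $w_i$ and kernel $t\kappa_0$. It exists by \cite{DMS}, and $\psi_1=\psi^{\qe}$. It is even in $h$, and it is differentiable for $h\ne0$ by GHS. It is strictly convex, because isolated vertices contribute a positive multiple of $\log\cosh h$. Moreover $|\psi_t-\psi_1|\le C|t-1|$.

Let $h_1>0$ solve $M(h_1)=m$. The maximizer $h_t$ of $mh-\psi_t(h)$ tends to $h_1$ as $t\to1$, so it is positive for $t$ near $1$. Put
\[
I_t=m(h_t-B)-\psi_t(h_t)+\psi_t(B).
\]
In field $h_t$, the spin density converges to $m$. Changing the field back to $B$, we get
\[
\mu_G(|S_n/n-m|\le\varepsilon)\ge\e^{-n(I_t+C\varepsilon)}
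\]
with probability tending to one under the kernel $t\kappa_0$.

The law with kernel $t\kappa_0$ has density $t^{|E|}\e^{-(t-1)n\bar w/2+o(n)}$ with respect to the law with kernel $\kappa_0$. So the same event has probability at least $\exp\{-n\frac{\bar w}2(t\log t-t+1)-o(n)\}$ under the kernel $\kappa_0$. Lemma~\ref{lem-comp}, applied to $H=\log\mu_G(|S_n/n-m|\le\varepsilon)$, transfers the resulting bound on $\E[\e^H]$ to $\GRG$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{eq-tilt}
I^{\aq}(m)\le I_t+\frac{\bar w}2(t\log t-t+1).
\end{equation}

At $t=1$ this is $I^{\aq}(m)\le I^{\qe}(m)$. For $B\neq0$, both rates therefore vanish at $M(B)$, and by symmetry they agree at $-M(B)$ too. This settles the case $h_1=|B|$.

Suppose that $h_1\ne|B|$. Using $h_t$ in the supremum that defines $I^{\qe}$, we get
\[
I_t\le I^{\qe}(m)-\big[\psi_t(h_t)-\psi_t(B)\big]+\big[\psi_1(h_t)-\psi_1(B)\big].
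\]
For fixed $h>0$, differentiating in the Poisson intensity gives
\[
\frac{\dd}{\dd t}\,\frac1n\E\log\frac{Z_G(h)}{Z_G(B)}=\frac1{2n^2}\sum_{i,j}\kappa_0(w_i,w_j)\,\E\log\frac{1+\theta\langle\sigma_i\sigma_j\rangle_{G,h}}{1+\theta\langle\sigma_i\sigma_j\rangle_{G,|B|}} ,
\]
where we have indicated the field in the notation. By GKS, all terms have the sign of $h-|B|$ or vanish. The pairs of distinct isolated vertices alone contribute at least some $\delta>0$ in modulus, uniformly for $h$ near $h_1$, $t$ near $1$ and large $n$.

Choose $t-1$ small and with the sign of $h_1-|B|$. Then $I_t\le I^{\qe}(m)-\delta|t-1|$. The last term in \eqref{eq-tilt} is $O((t-1)^2)$, so $I^{\aq}(m)<I^{\qe}(m)$.\qed

\end{document}
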